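\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{remark}[thm]{Remark}
\newtheorem{lem}{Lemma}[section]
\newtheorem{conj}{Conjecture}
\renewcommand\proofname{\bf Proof}

\begin{document}

\title{\LARGE\bf A short proof of the spectral condition for hamiltonicity in 1-tough graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\flushleft\large\bf Abstract}
Fan, Lin and Lu determined, for every $n\geq 18$, the unique graph of largest spectral radius among the non-hamiltonian 1-tough graphs of order $n$. We give a short proof of their theorem whose only outside ingredient is the Perron--Frobenius theorem. One eigenvector inequality shows that an edge-maximal example consists of a clique and at most three further vertices, and toughness then determines how these vertices are attached.

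\begin{flushleft}
\textbf{Keywords:} 1-tough graph; spectral radius; hamiltonian cycle; Perron vector.
\end{flushleft}
\textbf{AMS Classification:} 05C50, 05C45

\section{Introduction}

Write $c(G)$ for the number of components of a finite simple graph $G$. Following Chv\'atal \cite{Ch}, we call $G$ \textit{$t$-tough} if no set $T\subseteq V(G)$ satisfies both $c(G-T)\geq 2$ and $|T|<t\,c(G-T)$. This property is preserved when edges are added. A 1-tough graph on at least three vertices is connected and has no cut vertex, so its minimum degree is at least $2$.

The \textit{spectral radius} $\rho(G)$ is the largest eigenvalue of the adjacency matrix of $G$. Fiedler and Nikiforov \cite{FN} found the sharp bound on $\rho(G)$ that forces a hamiltonian cycle. Li and Ning \cite{LN} treated graphs of given minimum degree and large order, and Liu, Ning and Wang \cite{LNW} recently covered all orders. The extremal graphs in these results are not 1-tough, whereas every hamiltonian graph is. The best-known question on the opposite implication is due to Chv\'atal.

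\begin{conj}(See \cite{Ch})
For some constant $t_0$, all $t_0$-tough graphs on at least three vertices are hamiltonian.
\end{conj}

Examples of Bauer, Broersma and Veldman \cite{BBV} rule out every $t_0<\frac94$. Motivated by the conjecture, Fan, Lin and Lu \cite{FLL} asked which spectral conditions make a $t$-tough graph hamiltonian, and they settled the case $t=1$. Let $M_n$ consist of a complete graph $K_{n-3}$ and three further vertices with neighborhoods $\{z,w_1\}$, $\{z,w_2\}$ and $\{z,w_3\}$, where $z,w_1,w_2,w_3$ are distinct vertices of $K_{n-3}$. This is the graph denoted by $K_1\nabla K_{n-4}^{+3}$ in \cite{FLL}. It is not hamiltonian, because $z$ has three neighbors of degree $2$.

\begin{thm}(Fan, Lin and Lu \cite{FLL})\label{thm:main}
For $n\geq 18$, every 1-tough graph $G$ of order $n$ with $\rho(G)\geq\rho(M_n)$ is hamiltonian or isomorphic to $M_n$.
\end{thm}

The proof in \cite{FLL} turns the spectral hypothesis into an edge count by the bound of Hong, Shu and Fang \cite{HSF} and Nikiforov \cite{Ni}. It then quotes Ho\`ang's degree sequence theorem for 1-tough graphs \cite{Ho}, a second degree sequence theorem in which $M_n$ already appears as the exception, and an edge condition for hamiltonian-connectedness. It also develops two lemmas on hamiltonian cycles through prescribed edges. For later work on larger toughness, on $k$-factors and on bipartite graphs, see \cite{Be,LJLZ}, \cite{CLL} and \cite{AZ}, respectively.

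In this paper we prove Theorem \ref{thm:main} without any of these tools. The general plan has precedents. Adding edges until Ore's inequality \cite{Or} holds is the method of Bondy and Chv\'atal \cite{BC}. The choice of a clique containing all vertices of large degree comes from Li and Ning \cite{LN}; see also F\"uredi, Kostochka and Luo \cite{FKL}. The closest earlier argument is that of Ai and Zhang \cite{AZ} for the bipartite analogue of Theorem \ref{thm:main}. They too reduce to at most three vertices of small degree, try to cover them by disjoint paths, and finish with the subgraph formed by the edges at these vertices.

Two points make the present proof short. Lemma \ref{lem:spec} bounds the number of vertices of small degree directly from the Perron vector, with no edge count. Inequality (\ref{eq:key}) then bounds the degrees outside the clique, and in the case of equality it also supplies the cut to which toughness is applied.

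\section{Proof of Theorem \ref{thm:main}}

We write $N(v)$ and $d(v)$ for the neighborhood and the degree of a vertex $v$, and $H[S]$ for the subgraph of $H$ induced by $S$. We use the Perron--Frobenius theorem in the following form (see \cite{BH}): a connected graph $H$ has a positive eigenvector for $\rho(H)$, called its \textit{Perron vector}, and every proper subgraph of $H$ has spectral radius less than $\rho(H)$. Two lemmas are needed. The first is classical, and we recall its proof.

\begin{lem}(See \cite{Or})\label{lem:ore}
Let $u$ and $v$ be non-adjacent vertices of a non-hamiltonian graph $H$ of order $n$. If $H+uv$ is hamiltonian, then $d(u)+d(v)\leq n-1$ in $H$.
\end{lem}

\begin{proof}
There is a hamiltonian path $u_1u_2\ldots u_n$ of $H$ with $u_1=u$ and $u_n=v$. If $u_{i+1}\in N(u)$, then $u_i\notin N(v)$, as otherwise $u_1\ldots u_iu_nu_{n-1}\ldots u_{i+1}u_1$ would be a hamiltonian cycle. Hence $d(v)\leq n-1-d(u)$.
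\end{proof}

\begin{lem}\label{lem:spec}
Let $H$ be a connected graph of order $n$ with $\rho(H)\geq n-4$. If $k\geq4$ vertices of $H$ have degree at most $d$, then
\begin{equation}\label{eq:spec}
(n-4)(n-3)\leq kd\Big(1+\frac{d}{k-3}\Big).
\end{equation}
In particular, if $n\geq18$, then
\begin{enumerate}
\item[\rm(i)] at most five vertices have degree at most $\frac{n-1}{2}$;
\item[\rm(ii)] at most three vertices have degree at most $5$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\rho=\rho(H)$, and scale the Perron vector $x$ so that its largest entry is $1$. Let $U$ be the set of the $k$ given vertices, and let $a=\sum_{v\in U}x_v$ and $b=\sum_{v\notin U}x_v$. Summing the equations $\rho x_v=\sum_{w\in N(v)}x_w$ first over $v\in U$ and then over $v\notin U$ gives
$$\rho a\leq kd\qquad\mbox{and}\qquad \rho b\leq da+(n-k-1)b.$$
Indeed, the second sum counts $x_w$ at most $d$ times if $w\in U$, and at most $n-k-1$ times otherwise. As $\rho\geq n-4$, the second inequality yields $(k-3)b\leq da$. The equation at a vertex with entry $1$ gives $\rho+1\leq a+b$. Therefore
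$$(n-4)(n-3)\leq\rho(\rho+1)\leq\rho a\Big(1+\frac{d}{k-3}\Big)\leq kd\Big(1+\frac{d}{k-3}\Big).$$
For $(k,d)=(6,\frac{n-1}{2})$ this is equivalent to $n(n-18)+29\leq0$, and for $(k,d)=(4,5)$ it reads $(n-4)(n-3)\leq120$. Both are false when $n\geq18$, which proves (i) and (ii).
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
Assume that $G$ is not hamiltonian, and add edges to obtain an edge-maximal non-hamiltonian graph $H$ on the same vertices. Then $H$ is 1-tough, and
$$\rho(H)\geq\rho(G)\geq\rho(M_n)\geq\rho(K_{n-3})=n-4.$$
It suffices to show that $H\cong M_n$, for then $\rho(G)=\rho(H)$ and so $G=H$. From now on, degrees and neighborhoods refer to $H$.

By Lemma \ref{lem:ore}, the vertices of degree greater than $\frac{n-1}{2}$ form a clique. Extend it to a maximal clique $K$, and put $S=V(H)\setminus K$ and $s=|S|$. Lemma \ref{lem:spec}(i) gives $s\leq5$. A vertex $w\in K$ has degree $n-s-1+|N(w)\cap S|$, so Lemma \ref{lem:ore} yields
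\begin{equation}\label{eq:key}
d(v)+|N(w)\cap S|\leq s\qquad\mbox{for all $v\in S$ and $w\in K\setminus N(v)$.}
\end{equation}
Since $K$ is maximal, such a $w$ exists for each $v\in S$. Thus all vertices of $S$ have degree at most $s\leq5$, and Lemma \ref{lem:spec}(ii) gives $s\leq3$. Hence every vertex of $S$ has degree $2$ or $3$. Moreover,
\begin{equation}\label{eq:paths}
\mbox{$S$ cannot be covered by vertex-disjoint paths with both ends in $K$,}
\end{equation}
because edges of the clique would link these paths and the unused vertices of $K$ into a hamiltonian cycle. There are two cases.

{\flushleft\bf Case 1.} Some $v\in S$ has degree $3$.

Then $s=3$, say $S=\{v,p,q\}$. Let $T=N(v)\cap K$. By (\ref{eq:key}), no edge joins $S$ to the nonempty clique $K\setminus T$. So toughness gives
$$2\leq c(H[S])+1=c(H-T)\leq|T|\leq3.$$

If $|T|=2$, then $H[S]$ is connected and $v$ has exactly one neighbor in $S$, so $H[S]$ is a path, say $vpq$. As $d(q)\geq2$, we may write $T=\{w_1,w_2\}$ with $w_2\in N(q)$. The path $w_1vpqw_2$ contradicts (\ref{eq:paths}).

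If $|T|=3$, then $v$ is isolated in $H[S]$ and $c(H[S])\leq2$, so $pq$ is an edge. Each of $p$ and $q$ has a neighbor in $T$. These neighbors can be chosen distinct, since $H$ has no cut vertex. Thus we may write $T=\{w_1,w_2,w_3\}$ with $w_1\in N(p)$ and $w_2\in N(q)$. The path $w_1pqw_2vw_3$ contradicts (\ref{eq:paths}).

{\flushleft\bf Case 2.} Every vertex of $S$ has degree $2$.

Let $F$ be the subgraph formed by the edges with at least one end in $S$. Suppose that $F$ contains a cycle $C$, and let $T=V(C)\cap K$. Then $T\neq\emptyset$ since $H$ is connected, and $T\neq K$ since $F$ has at most six edges. No two vertices of $T$ are consecutive on $C$, so $C-T$ consists of $|T|$ paths. Each of them is a component of $H-T$, because its vertices have no edges outside $C$. A further component contains $K\setminus T$, contrary to toughness.

Hence $F$ is a forest that covers $S$ and has all its leaves in $K$. By (\ref{eq:paths}), some vertex $z$ has degree at least $3$ in $F$. Then $z\in K$, $s=3$, and $z$ is adjacent to all of $S$. Each vertex of $S$ has exactly one other neighbor. These three neighbors lie in $K$ because $F$ has no triangle, and they are distinct because $F$ has no $4$-cycle. Therefore $H\cong M_n$, as required.
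\end{proof}

\begin{remark}
The proof also works for $n=16$ and $n=17$. For Lemma \ref{lem:spec}(i), take $k=6$ and $d=\lfloor\frac{n-1}{2}\rfloor$ in (\ref{eq:spec}), which gives the false inequalities $156\leq140$ and $182\leq176$, respectively. Nothing else changes. Moreover, the identification of $H$ used only $\rho(G)\geq n-4$. So every non-hamiltonian 1-tough graph of order $n\geq16$ with spectral radius at least $n-4$ is a spanning subgraph of $M_n$.
\end{remark}

\end{document}
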